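\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb,mathpartir}

\newcommand{\proj}{\downharpoonright}
\newcommand{\euf}{\ensuremath{\mathcal{EUF}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\xor}{\mathrel{\mathrm{xor}}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\ }

\title{Monotonicity Suffices for\\ Proof Tree Preserving Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Monotonicity Suffices for Proof Tree Preserving Interpolation}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Christ, Hoenicke and Nutz showed that a quantifier-free Craig interpolant can
be read off an unmodified SMT proof for uninterpreted functions and linear
rational or integer arithmetic, even if the proof resolves on mixed literals.
Their argument maintains syntactic patterns, annotated with numerical bounds,
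inside the partial interpolants. We give a simpler proof that maintains only
monotonicity. It rests on one observation: the point at which a monotone
quantifier-free formula changes its truth value can be located while ignoring
all occurrences of the variable below uninterpreted symbols.
\end{abstract}

%----------------------------------------
\section{Introduction}
%----------------------------------------

An interpolant explains why a conjunction $A\land B$ is unsatisfiable, using
only the vocabulary that $A$ and $B$ share. For a propositional resolution
proof, it is found by labelling the clauses one after another. SMT proofs are
harder to label. Theory combination and integer branching create \emph{mixed}
literals, which contain symbols private to $A$ together with symbols private
to $B$.

Christ, Hoenicke and Nutz~\cite{CHN} proved that such proofs can still be
labelled with quantifier-free formulae, with no change to the proof or to the
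solver. They split each mixed literal by an auxiliary variable, which has to
be removed when the literal becomes a pivot. The hard case is an inequality.
There the natural label of the resolvent is $\exists v.\,I_1(-v)\land I_2(v)$,
where $I_1$ and $I_2$ label the premises. With uninterpreted functions, a
quantifier cannot be eliminated in general; consider $\exists v.\,f(v)=0$.
They therefore confine the variable to special sub-formulae $LA(s,k,F)$,
combine these in pairs, compute new bounds $s$ and $k$ for each pair, and nest
one label inside the other.

In this paper, we show that the quantifier can be eliminated as soon as $I_1$
and $I_2$ are monotone, whatever their shape. Monotonicity passes from
premises to resolvent in one line. The patterns, their bounds, the nested
substitution and the lemmas about them are then no longer needed, and one
argument serves both the rationals and the integers.

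The result is Theorem~\ref{thm:main}, which in~\cite{CHN} is spread over
Theorems~1--3 and the leaf constructions. The only outside result in our proof
is ground interpolation for pure \euf, which is used in~\cite{CHN} as well.
Our rule for inequalities differs from the original one and may produce larger
formulae. The appendix, on which nothing else depends, derives the soundness
of the original rules too.

\subsubsection*{Related Work.}

Pudl\'ak~\cite{Pudlak} and McMillan~\cite{McMillan} give the rules for
non-mixed pivots and the interpolation of inequalities by summation. D'Silva
et al.~\cite{DSilva} put the two propositional systems into one framework.

Christ et al.~\cite{CHN} is the closest work. From it we take the setting, the
splitting of equalities and inequalities, the labels of the arithmetic leaves,
the rule for equality pivots, and the idea that an inequality pivot calls for
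an existential quantifier. Christ and Hoenicke~\cite{CH} extend the scheme to
tree interpolants. We split a disequality by a fresh predicate, as Hoenicke
and Schindler~\cite{HS} do. Henkel et al.~\cite{HHS} treat mixed terms in a
simple and very general way, but their interpolants may contain quantifiers.

Yorsh and Musuvathi~\cite{YM} combine interpolation procedures for convex
theories. Bruttomesso et al.~\cite{BGR} extend this to non-convex theories,
including integer arithmetic with division. Their work shows that
quantifier-free interpolants exist, but their procedure does not label an
arbitrary given proof.

Replacing a quantifier by finitely many test points goes back to
Cooper~\cite{Cooper} and to Ferrante and Rackoff~\cite{FR} for pure
arithmetic. The ingredient that we believe to be new is that test points still
suffice for monotone formulae with uninterpreted symbols
(Section~\ref{sec:break}).

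%----------------------------------------
\section{Preliminaries}\label{sec:prelim}
%----------------------------------------

\paragraph*{Logic and Theories.}
We use many-sorted first-order logic with equality. The sorts $\Q$ and $\Z$
have their standard meaning and carry numerals, addition, multiplication by
numerals, $\le$ and $<$. On $\Z$ we also have $\lfloor\cdot/k\rfloor$ for
every integer $k\ge1$, and $s<t$ stands for $s\le t-1$. All other sorts and
symbols are uninterpreted; this includes free variables. The negation of an
inequality is again regarded as an inequality. If $F(y)$ is a formula or a
term, then $F(t)$ is the result of replacing every occurrence of $y$ by $t$.

\paragraph*{Interpolants and Mixed Literals.}
Let $A$ and $B$ be quantifier-free formulae in conjunctive normal form. An
uninterpreted symbol is \emph{shared} if it occurs in both, and
\emph{$A$-local} or \emph{$B$-local} if it occurs only in $A$ or only in $B$.
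A term or literal is \emph{mixed} if it contains local symbols of both kinds,
and $A$-local or $B$-local if it contains local symbols of just that kind. An
\emph{interpolant} is a formula $I$ with $A\models I$ and $B\models\lnot I$
whose uninterpreted symbols are shared.

As in~\cite{CHN}, proofs use only the uninterpreted symbols of the input and
contain two kinds of mixed literals. The first is $a=b$ or $a\neq b$, with $a$
$A$-local and $b$ $B$-local. The second is a linear inequality over non-mixed
variables, where a term such as $f(t)$ counts as a variable. We write it as
$a\lhd b$ with ${\lhd}\in\{\le,<\}$, collecting the $A$-local summands in $a$
and the others in $b$. Its negation is $-a\lhd'-b$, where $\lhd'$ is the other
one of the two relations.

\paragraph*{Proofs.}
A \emph{refutation} of $A\land B$ is a tree of clauses with root $\bot$. An
inner node derives $C_1\lor C_2$ from $C_1\lor\ell$ and $C_2\lor\lnot\ell$,
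where the atom of the pivot $\ell$ does not occur in $C_1\lor C_2$. The
conjunction $\lnot C$ is the \emph{conflict} of $C$. A leaf is one of the
following.
\begin{itemize}
\item An \emph{input clause} of $A$ or of $B$.
\item An \emph{\euf{} lemma}. Its conflict consists of equalities and one
  disequality, and is unsatisfiable in the pure theory \euf{} of equality with
  uninterpreted functions.
\item A \emph{Farkas lemma}. Its conflict consists of inequalities $\ell_j$,
  and it comes with integers $k_j>0$ such that all variables cancel in
  $\sum_j k_j\ell_j$ and a false inequality remains.
\item A \emph{theory combination clause} $t=u\lor t<u\lor t>u$ or
  $t\neq u\lor t\le u$, for variables $t$ and $u$.
\end{itemize}
Integer branches, mixed or not, appear as resolution steps on new
inequalities.

%----------------------------------------
\section{Monotone Partial Interpolants}
%----------------------------------------

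We first define the labels and state the theorem. Then we deal with the parts
of a refutation in which mixed literals play no role.

\subsection{Projection of Literals}

Every literal $\ell$ has two projections, $\ell\proj A$ and $\ell\proj B$.
Assign each non-mixed atom, together with its negation, to $A$, to $B$, or to
both, subject to the condition that a side receives only atoms over its own
symbols. Put $\ell\proj A:=\ell$ if $\ell$ is assigned to $A$ and
$\ell\proj A:=\top$ otherwise, and likewise for $B$. Pudl\'ak's system assigns
shared atoms to both sides, and McMillan's assigns them to $B$.

Each mixed literal gets a fresh \emph{auxiliary symbol} of its own. In
particular, a literal and its negation get different symbols.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c@{\quad}|@{\quad}l@{\qquad}c@{\qquad}c}
\ell & \text{auxiliary symbol} & \ell\proj A & \ell\proj B\\ \hline
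a=b & \text{equality variable } x & a=x & x=b\\
a\neq b & \text{unary predicate } P & P(a) & \lnot P(b)\\
a\lhd b & \text{inequality variable } y & a\le y & y\lhd b
\end{array}
\]
In all cases the two projections together imply $\ell$. Conflicts are
projected literal by literal, and we abbreviate
\[ A_C := A\land(\lnot C\proj A),\qquad B_C := B\land(\lnot C\proj B). \]

A \emph{partial interpolant} of $C$ is a quantifier-free formula $I$ such that
$A_C\models I$ (\emph{inductivity}), $B_C\models\lnot I$
(\emph{contradiction}), and every uninterpreted symbol of $I$ is shared or is
the auxiliary symbol of a literal of $\lnot C$ (\emph{symbol condition}).

A formula is \emph{increasing in $y$} if, in every structure in which it is
true, it stays true when the value of $y$ is raised. It is \emph{increasing in
$P$} if the same holds when the set $P$ is enlarged. We call it
\emph{monotone} if it is increasing in all inequality variables and all
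auxiliary predicates. Note that this refers to all structures, not only to the
models of $A$ or $B$.

\begin{theorem}[Proof Tree Preserving Interpolation]\label{thm:main}
Given any refutation of $A\land B$, one can compute a monotone partial
interpolant for each of its clauses. The label of a leaf is computed from that
leaf. The label of a resolvent is computed from the pivot and the labels of
the two premises. The label of the root is a quantifier-free interpolant of
$A$ and $B$.
\end{theorem}

The proof is an induction over the refutation. Lemmas~\ref{lem:input},
\ref{lem:euf} and~\ref{lem:la} label the leaves, and Theorems~\ref{thm:res},
\ref{thm:eq} and~\ref{thm:la} treat the three kinds of pivots. The last claim
holds because $A_\bot=A$, $B_\bot=B$, and the empty clause has no auxiliary
symbols.

In a resolution step we always write $C$ for $C_1\lor C_2$, and $I_1$, $I_2$,
$I_3$ for the labels of $C_1\lor\ell$, $C_2\lor\lnot\ell$, $C$. A rule is
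\emph{sound} if $I_3$ is a monotone partial interpolant whenever $I_1$ and
$I_2$ are.

\subsection{Non-Mixed Leaves and Pivots}

\begin{lemma}\label{lem:input}
A monotone partial interpolant can be computed for every input clause and
every non-mixed theory combination clause.
\end{lemma}
\begin{proof}
Such a clause $C$ follows from one side and uses only the symbols of that
side. Let $J$ be the disjunction of the literals of $C$ that are not assigned
to this side. They are assigned to the other side, so their symbols are
shared. If the side is $A$, then $A_C\models J$ and $B_C\models\lnot J$, and
we take $J$. If it is $B$, we take $\lnot J$. No auxiliary symbol occurs.\qed
\end{proof}

For a non-mixed pivot $\ell$ we use the standard rule
\begin{equation}\tag{rule-res}\label{rule:res}
I_3:=\begin{cases}
I_1\lor I_2 & \text{if $\ell$ is assigned to $A$ only,}\\
I_1\land I_2 & \text{if $\ell$ is assigned to $B$ only,}\\
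(I_1\lor\ell)\land(I_2\lor\lnot\ell) & \text{if $\ell$ is assigned to both.}
\end{cases}
\end{equation}

\begin{theorem}\label{thm:res}
The rule \eqref{rule:res} is sound.
\end{theorem}
\begin{proof}
A model of $A_C$ satisfies $\lnot\ell\to I_1$ and $\ell\to I_2$, and even
$I_1\land I_2$ if $\ell$ is not assigned to $A$. So it satisfies $I_3$.
A model of $B_C$ satisfies $\lnot\ell\to\lnot I_1$ and $\ell\to\lnot I_2$, and
even $\lnot I_1\land\lnot I_2$ if $\ell$ is not assigned to $B$. So it
falsifies $I_3$. In the third case $\ell$ has only shared symbols. Finally,
$\land$ and $\lor$ preserve monotonicity.\qed
\end{proof}

%----------------------------------------
\section{Uninterpreted Functions}
%----------------------------------------

\subsection{Leaf Interpolation}

We use ground interpolation for pure \euf~\cite{McMillan,Fuchs}: \emph{if two
conjunctions of ground literals are jointly unsatisfiable in \euf, then a
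quantifier-free interpolant for them can be computed.} As usual, predicates
are covered by viewing them as Boolean-valued functions.

\begin{lemma}\label{lem:euf}
A monotone partial interpolant can be computed for every \euf{} lemma.
\end{lemma}
\begin{proof}
Together, $\lnot C\proj A$ and $\lnot C\proj B$ imply $\lnot C$ in \euf, so
they have a quantifier-free interpolant $J$. It contains no inequality
variable. If the disequality of the conflict is not mixed, we take $J$.

Otherwise let it be $a\neq b$, with predicate $P$, and let
$P(s_1),\dots,P(s_m)$ be the $P$-atoms of $J$. Write $J(\emptyset)$ and
$J(\{s\})$ for the results of replacing each $P(s_i)$ by $\bot$ and by
$s_i=s$, respectively. We take the monotone formula
\[ J(\emptyset)\lor\bigvee_{i=1}^m\bigl(P(s_i)\land J(\{s_i\})\bigr). \]
\step{Inductivity.} A model of $\lnot C\proj A$ remains one when $P$ is shrunk
to $\{a\}$. Hence it satisfies both $P(a)$ and $J(\{a\})$. This gives the
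$i$-th disjunct if $a=s_i$, and $J(\emptyset)$ if $a$ differs from all $s_i$.
\step{Contradiction.} Each disjunct implies that $J$ holds for some subset of
$P$. But a model of $\lnot C\proj B$ remains one when $P$ is shrunk, so $J$
fails for every subset.\qed
\end{proof}

\subsection{Equality Pivots}

Let $x$ and $P$ be the auxiliary symbols of $a=b$ and $a\neq b$. We replace
every atom $P(s)$ of $I_1$ by $I_2(s)$:
\begin{equation}\tag{rule-eq}\label{rule:eq}
\inferrule{C_1\lor a=b : I_1 \\ C_2\lor a\neq b : I_2(x)}
          {C_1\lor C_2 : I_1\{P(s)\mapsto I_2(s)\}}
\end{equation}

\begin{theorem}\label{thm:eq}
The rule \eqref{rule:eq} is sound.
\end{theorem}
\begin{proof}
Neither $x$ nor $P$ occurs in $I_3$, $A_C$ or $B_C$. In any structure, $I_3$
says that $I_1$ holds when $P$ is interpreted as $S:=\{v\mid I_2(v)\}$.
\step{Inductivity.} In a model of $A_C$, the choice $x:=a$ satisfies $a=x$, so
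$a\in S$ by inductivity of $I_2$. Hence $P:=S$ satisfies $P(a)$ and makes
$I_1$ true.
\step{Contradiction.} In a model of $B_C$, the choice $x:=b$ shows in the same
way that $b\notin S$. Hence $P:=S$ satisfies $\lnot P(b)$ and makes $I_1$
false.
\step{Monotonicity.} Raising an inequality variable or enlarging another
auxiliary predicate can only enlarge $S$, and $I_1$ is increasing both in that
symbol and in $P$.\qed
\end{proof}

%----------------------------------------
\section{Linear Rational and Integer Arithmetic}
%----------------------------------------

We label the arithmetic leaves, show where an increasing formula can change
its truth value, and obtain the rule for inequality pivots from this.

\subsection{Leaf Interpolation}

\begin{lemma}\label{lem:la}
A monotone partial interpolant can be computed for every Farkas lemma and
every mixed theory combination clause.
\end{lemma}
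\begin{proof}
For a Farkas lemma take $I:=\sum_j k_j(\ell_j\proj A)$, reading $\top$ as
$0\le0$. Let $I'$ be the sum of the $k_j(\ell_j\proj B)$ over those $\ell_j$
that are mixed or assigned to $B$ only. Then $A_C\models I$ and
$B_C\models I'$. The projections of a mixed inequality add up to that
inequality, so $I+I'$ is the false inequality $\sum_jk_j\ell_j$. Thus
$B_C\models\lnot I$. The $A$-local variables cancel in $I$, since they cancel
in $I+I'$ and are absent from $I'$. Inequality variables occur only on the
larger side of $I$, with positive coefficients, so $I$ is monotone.

The mixed theory combination clauses are labelled as follows.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l@{\quad}|@{\quad}l@{\quad}|@{\quad}l}
\text{conflict} & \text{aux.\ symbols} & \text{label}\\ \hline
a=b,\ a<b & x,\ y & x\le y\\
a=b,\ {-a}<-b & x,\ y & -x\le y\\
a\neq b,\ a\le b,\ {-a}\le-b & P,\ y_1,\ y_2 &
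  -y_2<y_1\lor(-y_2=y_1\land P(y_1))
\end{array}
\]
In the first row the $A$-projections give $x=a\le y$ and the $B$-projections
give $y<b=x$. The second row is the same with $-a,-b,-x$ in place of $a,b,x$.
In the third row the $A$-projections give $-y_2\le a\le y_1$ and $P(a)$, which
imply the label. The $B$-projections give $y_1\le b\le-y_2$ and $\lnot P(b)$,
which refute it. This label is increasing in $P$, and if it holds, raising
$y_1$ or $y_2$ makes its first disjunct true.\qed
\end{proof}

\subsection{Breakpoints of Increasing Formulae}\label{sec:break}

After a use of \eqref{rule:eq}, the last label may become
$-y_2<y_1\lor(-y_2=y_1\land f(y_1)=c)$. Here $y_1$ occurs below $f$, but this
occurrence matters only at the point $-y_2$. We show that monotonicity always
forces such behaviour. Otherwise we could change the uninterpreted symbols at
a nearby point and make the formula decrease.

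Let $F(y)$ be quantifier-free, with $y$ rational or integer. Write its
numerical comparisons as $t\bowtie0$ with ${\bowtie}\in\{\le,<,=\}$. The
\emph{slope} $\sigma(t)\in\Q$ of a numerical term is given by
\[
\sigma(y)=1,\quad \sigma(s+t)=\sigma(s)+\sigma(t),\quad
\sigma(kt)=k\sigma(t),\quad \sigma(\lfloor t/k\rfloor)=\sigma(t)/k,
\]
and $\sigma(t)=0$ for numerals, other variables, and applications of
uninterpreted functions. The \emph{roots} of $F$ are the expressions
$-t(0)/\sigma(t)$, for its comparisons $t\bowtie0$ with $\sigma(t)\neq0$.

Given a structure $M$, we define the \emph{linearisation} of a term $t$ as the
function
\[
\hat t(q):=\begin{cases} t(0)+\sigma(t)\,q & \text{if $t$ is numerical,}\\
                         t(0) & \text{otherwise,}\end{cases}
\]
with $t(0)$ evaluated in $M$. Let $\hat F(q)$ be the truth value of $F$ when
each comparison $t\bowtie0$ is read as $\hat t(q)\bowtie0$ and every other
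atom is evaluated in $M$ at $y=0$. Then $\hat F$ is constant on every interval
that contains no root.

Let $n$ be the number of applications of uninterpreted functions and
predicates in $F$, and let $D$ be the least common denominator of the slopes
of its sub-terms. The \emph{grid} is $\Q$ if $y$ is rational and $D\Z$ if $y$
is an integer.

\begin{lemma}[Linearisation]\label{lem:lin}
Fix a structure $M$ and a value $p$ for $y$. For all but at most $2n^2$ grid
points $q$, there is a structure $M'$ in which $F(p)$ has the same truth value
as in $M$, and $F(q)$ has the truth value $\hat F(q)$.
\end{lemma}
\begin{proof}
For each application $f(t_1,\dots,t_m)$ in $F$, attach to $f$ the two maps
\[ q\mapsto\bigl(t_1(p),\dots,t_m(p)\bigr)\qquad\text{and}\qquad
   q\mapsto\bigl(\hat t_1(q),\dots,\hat t_m(q)\bigr), \]
both evaluated in $M$. Their coordinates are constant or affine, so two
different maps attached to the same symbol agree in at most one point. There
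are at most $2n$ maps, and hence at most $2n^2$ such points. Let $q$ be any
other grid point. Maps attached to the same symbol that agree at $q$ are then
equal, so we may define
\[ f^{M'}(\gamma(q)):=f^M(\gamma(0))\qquad
   \text{for every map $\gamma$ attached to $f$.} \]
Everywhere else $M'$ agrees with $M$.

We claim that in $M'$ every sub-term $t$ of $F$ has its old value at $y=p$ and
the value $\hat t(q)$ at $y=q$. We use induction on $t$. Variables, numerals
and linear operations are immediate. For a term $\lfloor s/k\rfloor$, the
number $\sigma(s)q/k$ is an integer by the choice of the grid (it is $0$ if
$y$ is rational). Hence
\[ \lfloor(s(0)+\sigma(s)q)/k\rfloor=\lfloor s(0)/k\rfloor+\sigma(s)q/k. \]
For $t=f(t_1,\dots,t_m)$, the arguments at $y=p$ and at $y=q$ are the values
at $q$ of the first and the second map above. The first map is constant, so
$t$ keeps its value at $p$. By the second, the value of $t$ at $q$ is the old
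value of $t(0)$, which is $\hat t(q)$. This proves the claim. The last step
also applies to predicate atoms, so all atoms of $F$ have the required truth
values.\qed
\end{proof}

We define the finite set $R(F)$ of \emph{breakpoints} as follows. If $y$ is
rational, it is the set of roots. If $y$ is an integer, then
\[ R(F):=\{\lfloor r\rfloor+j \mid r\text{ a root},\ j\in\Z,\ |j|\le K\},
   \qquad K:=(2n^2+1)D. \]
Each root is a rational multiple of a term, so the breakpoints are terms of
our language. They do not contain $y$.

\begin{lemma}[Breakpoints]\label{lem:break}
Let $F$ be increasing in $y$. In every structure, $F$ is constant on each
interval $[p,p']$ that contains no breakpoint.
\end{lemma}
\begin{proof}
Suppose not. Then $F(p)$ is false and $F(p')$ is true. Extend $[p,p']$ to an
interval without roots that has more than $2n^2$ grid points below $p$ and
more than $2n^2$ above $p'$. Over $\Q$ any small enough extension on both
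sides will do. Over $\Z$ take $[p-K,p'+K]$. On this interval $\hat F$ is
constant.

If it is true, Lemma~\ref{lem:lin} for $p$ gives some $q<p$ and a structure in
which $F(q)$ is true and $F(p)$ is false. If it is false, Lemma~\ref{lem:lin}
for $p'$ gives some $q>p'$ and a structure in which $F(p')$ is true and $F(q)$
is false. In both cases $F$ is not increasing.\qed
\end{proof}

\subsection{Inequality Pivots}

Let $y$ be the auxiliary variable of $a\lhd b$, and $y'$ that of its negation
$-a\lhd'-b$. Let $R$ consist of the breakpoints of $I_2(y)$ and the negated
breakpoints of $I_1(y')$. The set $T$ of test points consists of $0$, the
terms $r-1$, $r$, $r+1$ for $r\in R$, and, in the rational case, the terms
$(r+r')/2$ for $r,r'\in R$.
\begin{equation}\tag{rule-ineq}\label{rule:la}
\inferrule{C_1\lor a\lhd b : I_1(y') \\ C_2\lor\lnot(a\lhd b) : I_2(y)}
  {C_1\lor C_2 : \textstyle\bigvee_{t\in T}\bigl(I_1(-t)\land I_2(t)\bigr)}
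\end{equation}

\begin{theorem}\label{thm:la}
The rule \eqref{rule:la} is sound.
\end{theorem}
\begin{proof}
The rule introduces no new uninterpreted symbol, and neither $y$ nor $y'$
occurs in $I_3$, $A_C$ or $B_C$. In any structure, the values of $R$ cut $\Q$
or $\Z$ into points and open intervals. By Lemma~\ref{lem:break},
$I_1(-v)\land I_2(v)$ is constant on each piece, and $T$ meets every non-empty
piece. Hence $I_3$ is equivalent to
\[ E:=\exists v.\ I_1(-v)\land I_2(v). \]
\step{Inductivity.} In a model of $A_C$, the choices $y':=-a$ and $y:=a$
satisfy the $A$-projections $-a\le y'$ and $a\le y$. So $v:=a$ is a witness
for $E$.
\step{Contradiction.} Take a model of $B_C$ and any $v$. If $v\lhd b$, then
$y:=v$ satisfies the $B$-projection $y\lhd b$, so $I_2(v)$ is false. Otherwise
$y':=-v$ satisfies the $B$-projection $y'\lhd'-b$, so $I_1(-v)$ is false.
\step{Monotonicity.} Since $I_1$ and $I_2$ are monotone, a witness for $E$
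remains one when another inequality variable is raised or an auxiliary
predicate is enlarged.\qed
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

%----------------------------------------
\section{An Example with Both Theories}
%----------------------------------------

We run the rules on the integer example of~\cite{CHN},
\[ A\equiv u\le2a\land 2a\le s\land f(a)=c,\qquad
   B\equiv s\le2b\land 2b\le u+1\land f(b)\neq c, \]
and show labels up to equivalence. Let $y_1$ and $y_2$ belong to $a\le b$ and
$-a\le-b$, and $y_1'$ and $y_2'$ to their negations. Resolving two Farkas
lemmas and one \euf{} lemma with the input gives
\[ a\le b\ :\ 0\le s+2y_1',\qquad -a\le-b\ :\ u\le2y_2',\qquad
   a\neq b\ :\ f(x)=c. \]
We resolve these three clauses with $a=b\lor a<b\lor a>b$. The step on $a=b$
yields the label $-y_2<y_1\lor(-y_2=y_1\land f(y_1)=c)$. The step on $a\le b$
yields
\[ \exists v.\ 2v\le s\land\bigl(-y_2<v\lor(-y_2=v\land f(v)=c)\bigr). \]
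The best test point has the value $h:=\lfloor s/2\rfloor$, which leaves
$-y_2<h\lor(-y_2=h\land f(h)=c)$. In the last step the best test point has the
value $-g$, where $g:=-\lfloor-u/2\rfloor$. The interpolant is
\[ g<h\lor(g=h\land f(h)=c). \]
Indeed, $A$ implies $g\le a\le h$ and $f(a)=c$, while $B$ implies
$h\le b\le g$ and $f(b)\neq c$.

%----------------------------------------
\section{Conclusion and Future Work}
%----------------------------------------

Monotonicity is the only extra invariant that proof tree preserving
interpolation needs for uninterpreted functions and linear arithmetic. An
equality pivot substitutes a formula for a predicate. An inequality pivot
introduces an existential quantifier, and monotonicity turns it into a finite
disjunction.

We have not tried to keep the labels small. Since the invariant is semantic, a
label may be replaced at any time by an equivalent quantifier-free formula
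over the same symbols. It remains to be seen how much this freedom helps in
practice, and whether the argument extends to the tree interpolants
of~\cite{CH}.

\appendix
%----------------------------------------
\section{The Original Pivoting Rules}
%----------------------------------------

Theorems~2 and~3 of~\cite{CHN} state that two specific formulae are partial
interpolants, provided the labels of the premises have special shapes. Both
statements follow from our inductivity and contradiction arguments, which do
not depend on how the literals other than the pivot are projected.

\paragraph*{Equalities.}
In~\cite{CHN}, $a\neq b$ is projected to $p\xor a=x$ and $\lnot p\xor x=b$,
with $p$ Boolean. In $I_1$, the symbols $x$ and $p$ occur only in positive
sub-formulae $p\xor x=s$. If we read these as $P(s)$, the rule is
\eqref{rule:eq}. In a model of $A_C$, the choice $(x,p):=(a,\bot)$ shows that
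$I_1$ holds for $P=\{a\}$, hence whenever $a\in P$. In a model of $B_C$, the
choice $(x,p):=(b,\top)$ shows that $I_1$ fails for the complement of $\{b\}$,
hence whenever $b\notin P$. The proof of Theorem~\ref{thm:eq} now applies.

\paragraph*{Inequalities.}
The inequality variables of~\cite{CHN} are the negatives of ours. In their
terms, $E$ reads $\exists v.\,I_1(v)\land I_2(-v)$. The labels have the forms
$I_1[F_1]\dots[F_n]$ and $I_2[G_1]\dots[G_m]$, where the pivot's variables
occur only in the displayed, positive sub-formulae. Each $F=F_i$ is decreasing
in the inequality variables and comes with $c>0$, a term $s$ and a bound $k$.
It is false for $cv+s>0$ and true for $cv+s<-k$. Over $\Z$ we have $k\ge-1$.
Over $\Q$ we have $k\in\{0,-\varepsilon\}$, where $-\varepsilon$ means that
$F$ is also true for $cv+s=0$. Likewise each $G=G_j$ comes with $c',s',k'$.
The original rule outputs
\[ N:=I_1\bigl[I_2[H_{11}]\dots[H_{1m}]\bigr]\dots
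         \bigl[I_2[H_{n1}]\dots[H_{nm}]\bigr], \]
where, with $r:=-s/c$ and $r':=s'/c'$, the formula $H=H_{ij}$ is
\[
\bigvee_{d=0}^{\lceil(k+1)/c\rceil}
  \bigl(F(\lfloor r\rfloor-d)\land G(d-\lfloor r\rfloor)\bigr)
  \ \text{ over }\Z,\qquad
r'<r\lor\bigl(F(r)\land G(-r)\bigr)\ \text{ over }\Q.
\]
For $k=-\varepsilon$ the latter is written in the equivalent form $G(-r)$.

First, $H$ is equivalent to $\exists v.\,F(v)\land G(-v)$. Over $\Z$, the
greatest $v$ with $F(v)$ is among the values tried, and it is a witness if any
value is. Over $\Q$, all witnesses lie in $[r',r]$, and all points of $(r',r)$
are witnesses. The annotation that~\cite{CHN} gives to $H$ can be read off
from this. The formula is decreasing in the remaining inequality variables,
and it is false if $s_3:=c's+cs'=cc'(r'-r)$ is positive. Over $\Z$ it is true
if $s_3<-(c'k+ck'+cc')$, since the interval $(r'+k'/c',\,r-k/c)$ is then
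longer than $1$. Over $\Q$ it is true if $s_3<0$, and also if $s_3=0$ and
$k=k'=-\varepsilon$.

\step{Inductivity.} Let $v$ witness $E$. If $F_i(v)$ holds, then $G_j(-v)$
implies $H_{ij}$ for all $j$, so $I_2[H_{i1}]\dots[H_{im}]$ holds. Thus $E$
implies $N$.

\step{Contradiction.} Suppose that $N$ holds in a model of $B_C$. There,
$I_1[\bot]\dots[\bot]$ and $I_2[\bot]\dots[\bot]$ are false, because each
label is false for some value of its variable. So the set $U$ of all $i$ for
which $I_2[H_{i1}]\dots[H_{im}]$ holds is non-empty, and for each $i\in U$
some $H_{ij}$ holds. For $i\in U$, choose a witness for each true $H_{ij}$,
and let $v_i$ be the largest of them. Then $F_i(v_i)$ and $I_2(-v_i)$ hold.
The smallest $v_i$ satisfies every $F_i$ with $i\in U$, hence also $I_1$. It
therefore witnesses $E$, which contradicts $B_C\models\lnot E$.\qed

\end{document}
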